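\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof of Bagchi's theorem on the code of the
projective plane over $\mathbb{Z}/p\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq 5$ be a prime, and let $C_p$ be the $p$-ary code spanned by the
lines of the projective plane over $\mathbb{Z}/p\mathbb{Z}$. In 2017, Bagchi
showed that a word of weight less than $3p-3$ is a linear combination of at
most two lines, and that $3p-3$ is the fourth minimum weight of $C_p$. We give
a short proof from the definition of the code. Its one substantial step is an
inequality obtained by solving a linear system with more unknowns than
equations. The same inequality also proves Bagchi's spectral gap conjecture.
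\end{abstract}

\section{Introduction}

Fix a prime $p$. We write $\pi_p$ for the projective plane over
$\F_p=\mathbb{Z}/p\mathbb{Z}$, and $P$ for its set of points. The support of a
function $w:P\to\F_p$ is the set of points where it does not vanish. The number
of these points is the (Hamming) weight $|w|$. A line and its indicator
function will be denoted by the same letter. The $\F_p$-linear combinations of
lines are called words, and they make up the code $C_p$ of $\pi_p$.

That $C_p$ has minimum weight $p+1$ is classical (see \cite{AK}). Chouinard
\cite{Ch} showed that the next weight is $2p$. For $p\geq 11$, Fack et al.\
\cite{FF} found all words of weight at most $2p+(p-1)/2$. Bagchi \cite{B2} then
obtained the following result, which we prove anew.

\begin{Theorem}\label{main}
For $p\geq 5$, every word of $C_p$ of weight $<3p-3$ is a linear combination of
at most two lines, and the four smallest non-zero weights of $C_p$ are $p+1$,
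$2p$, $2p+1$ and $3p-3$.
\end{Theorem}

One more paragraph of argument gives the {\bf spectral gap conjecture}
\cite[Conjecture 1.3]{B2}, of which we know no earlier proof.

\begin{Theorem}\label{gap}
Let $k$ be an integer with $1\leq k\leq\sqrt{p-2}$. Then $kp+1$ and
$(k+1)(p+1-k)$ are weights of words of $C_p$, and no number strictly between
them is such a weight.
\end{Theorem}

We know of two earlier proofs of Theorem \ref{main}. The one in \cite{B2}
starts from Moorhouse's basis of the code and from its known minimum weight. It
then bounds the numbers of passants, tangents and secants of a support, and
combines these bounds in a double count. The other, by Sz\H{o}nyi and Weiner
\cite{SW}, requires $p>17$ and rests on a resultant-type theorem about greatest
common divisors of polynomials. For these primes it gives more: the words of
weight up to $3p+1$, and weight-free intervals somewhat shorter than those of
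Theorem \ref{gap}. For large $p$, the classification is carried further in
\cite{ASW} and \cite{Cov}.

Our proof treats all $p\geq 5$ together and quotes no result about $C_p$. It
comes down to the following inequality (Lemmas \ref{cb} and \ref{key}):
\begin{equation}\label{ineq}
|w|\geq m(p+2-m)\quad\text{if some line meets the support of $w$ in exactly $m$
points.}
\end{equation}
Applied once, to a line with $m$ largest, this shows that a non-zero word of
weight $<3p-3$ has $p$ collinear points in its support. That is the conclusion
for which the bases and the counting in \cite{B2} are needed.

Several ideas are borrowed. The closest work is \cite{SW}, where the dual form
of (\ref{ineq}) occurs with $p+1$ in place of $p+2$, and with $p+2$ under an
extra hypothesis. The plan of using such an inequality to find a line rich in
points of the support also comes from there. Our contribution is a direct proof
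of the sharp inequality. Its triangular pattern is in the spirit of the bound
of Feng and Rao \cite{FR}. The pigeonhole induction that ends Lemma \ref{two}
is Bagchi's \cite[Lemma 3.4]{B2}, and the link between $C_p$ and forms of
degree $p-1$ goes back to \cite{DGM}. Finally, small sets with the
Cayley--Bacharach property of Definition \ref{def} have been described by Ellia
and Peskine \cite{EP} and by Lopez and Pirola \cite{LP} using algebraic
geometry, and by Couvreur \cite{Co} through a long case analysis. Couvreur
applies them to the supports of words in duals of evaluation codes. His
thresholds $d+2$, $2d+2$, $3d$ become $p+1$, $2p$, $3p-3$ at $d=p-1$. We do not
use any of these descriptions.

Section 2 contains three lemmas which need no assumption on the weight. In
Section 3 we deduce Theorem \ref{main}, and then Theorem \ref{gap}.

\section{Arbitrary words of $C_p$}

By a form we mean a homogeneous polynomial in $\F_p[X,Y,Z]$. Whether a form
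vanishes at a point does not depend on the co-ordinate vector chosen for that
point. Since $t^{p-1}=1$ for $t\neq 0$, a form of degree $p-1$ even defines a
function on $P$.

\begin{Definition}\label{def}
A set $S\subseteq P$ has the {\bf Cayley--Bacharach property} $CB(d)$ if no
form of degree $d$ is non-zero at exactly one point of $S$.
\end{Definition}

The first two lemmas are standard, but we include their proofs.

\begin{Lemma}\label{cb}
The support of any word of $C_p$ has the property $CB(p-1)$.
\end{Lemma}

\noindent{\bf Proof:} Let $G$ be a form of degree $p-1$ and let $\ell$ be a
line. In co-ordinates for which $\ell$ is $Z=0$, we have
\[
(p-1)\sum_{x\in\ell}G(x)=\sum_{s,t\in\F_p}G(s,t,0)=0.
\]
Indeed, every monomial $s^at^b$ with $a+b=p-1$ has an exponent smaller than
$p-1$, and $\sum_{t\in\F_p}t^e=0$ for $0\leq e<p-1$. By linearity,
$\sum_{x\in P}w(x)G(x)=0$ for all $w\in C_p$. So this sum cannot have exactly
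one non-zero term. \hfill$\Box$

\begin{Lemma}\label{grid}
For $1\leq k\leq p-1$, the code $C_p$ has a word of weight $(k+1)(p+1-k)$.
\end{Lemma}

\noindent{\bf Proof:} The constant function $\mathbf 1$ is a word, being the
sum of the lines through a point. If the line $\ell$ has equation $L=0$, then
$L^{p-1}=\mathbf 1-\ell$ is also a word. As $(p-1)!\neq 0$ in $\F_p$, the
polarisation identity
\[
(p-1)!\,L_1\cdots L_{p-1}=\sum_{I\subseteq\{1,\dots,p-1\}}(-1)^{p-1-\#(I)}
\Big(\sum_{i\in I}L_i\Big)^{p-1}
\]
shows that every product of $p-1$ linear forms is a word. Take
$A,B\subseteq\F_p$ of sizes $p-1-k$ and $k-1$. Then
$Z\prod_{a\in A}(X-aZ)\prod_{b\in B}(Y-bZ)$ is a word, and its support
$\{[x:y:1]: x\notin A,\ y\notin B\}$ has the stated size. \hfill$\Box$

\medskip
\noindent{\bf Remark:} For $k=2$, this is the support of the word of weight
$3p-3$ found by Bagchi \cite[Theorem 5.2]{B1} and, independently, by De Boeck
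and Vandendriessche (see \cite{SW}).

\medskip
We come to the main step.

\begin{Lemma}\label{key}
Let $S\subseteq P$ have the property $CB(d)$, where $0\leq d\leq p-1$. If a
line $\ell$ meets $S$ in exactly $m$ points, then $\#(S)\geq m(d+3-m)$.
\end{Lemma}

\noindent{\bf Proof:} Put $n=d+2-m$. We must show that
$\#(S\setminus\ell)\geq mn$. Suppose not. Then $m,n\geq 1$, so
$m\leq d+1\leq p$, and $\ell$ has a point outside $S$. Choose co-ordinates in
which this point is $[0:1:0]$ and $\ell$ is $Z=0$. The points of $S\cap\ell$
are then $[1:a_i:0]$, $1\leq i\leq m$, with the $a_i$ distinct. Put
$L_i=Y-a_iX$ and
\[
f_{ij}(X,Y)=X^jL_1\cdots L_{i-1}\qquad(1\leq i\leq m,\ 0\leq j\leq n-1),
\]
an empty product being $1$. Thus $f_{ij}$ is a form of degree $i+j-1$. The
linear system
\[
\sum_{i,j}c_{ij}f_{ij}(x,y)=0\qquad\text{for all }[x:y:1]\in S\setminus\ell
\]
has $mn$ unknowns $c_{ij}$ and fewer than $mn$ equations. Fix a non-zero
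solution. Among the pairs $(i,j)$ with $c_{ij}\neq 0$, consider those with
$i+j$ largest, and let $(r,s)$ be the one of these with $i$ smallest. Set
\[
G=X^{n-1-s}L_{r+1}\cdots L_m\sum_{c_{ij}\neq 0}c_{ij}\,f_{ij}\,Z^{(r+s)-(i+j)}.
\]
This is a form of degree $(n-1-s)+(m-r)+(r+s-1)=d$, and it vanishes on
$S\setminus\ell$.

Consider the term of $G$ coming from a pair $(i,j)\neq(r,s)$. If $i+j<r+s$, it
is divisible by $Z$. Otherwise $i>r$, and it is divisible by $L_1\cdots L_m$.
In both cases it vanishes on $S\cap\ell$. The remaining term is
\[
c_{rs}\,X^{n-1}\prod_{i\neq r}L_i,
\]
which is non-zero at $[1:a_r:0]$ and vanishes at the other points of
$S\cap\ell$. So $G$ is non-zero at exactly one point of $S$, contrary to
$CB(d)$. \hfill$\Box$

\section{Words of low weight}

\begin{Lemma}\label{two}
Let $p\geq 5$. Any word $w$ with $|w|<3p-3$ is a linear combination of at most
two lines.
\end{Lemma}

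\noindent{\bf Proof:} We use induction on $|w|$, the case $w=0$ being clear.
Let $S\neq\emptyset$ be the support of $w$, and choose a line $\ell$ with
$m=\#(S\cap\ell)$ as large as possible. Then
\[
m(p+2-m)\leq|w|\leq 1+(p+1)(m-1).
\]
The lower bound is given by Lemmas \ref{cb} and \ref{key}, and the upper bound
comes from the $p+1$ lines through a point of $S$. Comparing the two bounds, we
get $m(m-1)\geq p$, so $m\geq 3$. The lower bound equals $3p-3+(m-3)(p-1-m)$,
so $|w|<3p-3$ now forces $m\geq p$.

There are only $p-1$ non-zero scalars. Hence $w$ takes some value
$\lambda\neq 0$ twice on $\ell$. In passing from $w$ to $w-\lambda\ell$, the
support loses at least two points and gains at most one. By induction,
$w-\lambda\ell$ is a combination of at most two lines, and so $w$ is a
combination of at most three. Of three distinct lines, each has at least $p-1$
points off the other two. Since $|w|<3p-3$, three distinct lines cannot all
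have non-zero coefficients. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} The first assertion is Lemma
\ref{two}. A non-zero multiple of a line has weight $p+1$. For distinct lines
$\ell,\ell'$ and non-zero scalars $\lambda,\mu$, the word
$\lambda\ell+\mu\ell'$ has weight $2p$ if $\lambda+\mu=0$, and weight $2p+1$
otherwise. Both cases occur, and $2p+1<3p-3$, because $p\geq 5$. Lemma
\ref{grid} with $k=2$ supplies a word of weight $3p-3$. \hfill$\Box$

\medskip
What follows is needed only for Theorem \ref{gap}. We repeat the first half of
the proof of Lemma \ref{two}, but delete lines from the support instead of
subtracting them from the word. Deletion is a standard device for
Cayley--Bacharach sets; compare \cite[Lemma 5.1]{Co}.

\begin{Lemma}\label{cover}
Let $k\geq 1$ and $k(k-1)<p$. Then the support of any word of weight
$<(k+1)(p+1-k)$ is covered by at most $k$ lines.
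\end{Lemma}

\noindent{\bf Proof:} Note that $k\leq p-1$, and put $n=p+1-k$. Let $S_0$ be
the support. Suppose that, for some $0\leq r\leq k$, deleting $r$ lines from
$S_0$ has left a non-empty set $S_r$ with $\#(S_r)<(k+1-r)n$. Then $S_r$ has
the property $CB(p-1-r)$: a form violating it, multiplied by the linear forms
defining the $r$ lines, would contradict Lemma \ref{cb}. Let $\ell$ be a line
with $m=\#(S_r\cap\ell)$ largest. As before,
\[
m(p+2-r-m)\leq\#(S_r)\leq 1+(p+1)(m-1).
\]
Comparing the two bounds gives $m(m+r-1)\geq p>k(k-1)$, so $m\geq k+1-r$. The
lower bound equals $(k+1-r)n+\big(m-(k+1-r)\big)(n-m)$, whence $m>n$. Therefore
$S_{r+1}=S_r\setminus\ell$ has fewer than $(k-r)n$ points. This is impossible
for $r=k$. So the process reaches the empty set after at most $k$ deletions.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{gap}:} A union of at most $k$ lines has at
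most $kp+1$ points. So, by Lemma \ref{cover}, no weight lies strictly between
$kp+1$ and $(k+1)(p+1-k)$. As $1\leq k<p$, the sum of $k$ distinct concurrent
lines has weight $kp+1$, and Lemma \ref{grid} gives the other weight.
\hfill$\Box$

\end{document}
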